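\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{The optimal one-sided Lipschitz bound for the score function}}
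\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We compute the supremum of the largest eigenvalue of the Jacobian of the score over all strongly log-concave measures whose log-density is perturbed by a function with modulus of continuity $\omega$. The formula is exact for every time and every modulus, and it does not depend on the dimension. It gives the best Lipschitz constant for transporting the Gaussian onto log-Lipschitz perturbations. In dimension at least two, we then show that the probability flow map is Lipschitz on the whole class if and only if $\omega$ satisfies the Dini condition. The existence of some injective Lipschitz transport map has a strictly weaker threshold, which we also determine: the integrability of $\omega(r)/(r\log(1/\omega(r)))$ at $0$.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Score-based generative modeling}

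A score-based generative model \citep{song} adds noise to a data distribution $p$ on $\R^d$ and produces samples by undoing this operation. Up to changes of time and scale, the noising is the Ornstein--Uhlenbeck process
\[
\mathrm dX_t=-X_t\,\mathrm dt+\sqrt2\,\mathrm dB_t,\qquad X_0\sim p .
\]
The law $p_t$ of $X_t$ converges to the standard Gaussian $\gamma_d$. Reversing the process requires the \emph{score} $s(t,x)=\nabla\log p_t(x)$. With $v(t,x):=s(t,x)+x$, the marginals $p_t$ are carried by the \emph{probability flow ODE}
\begin{equation}\label{eq:ode}
\dot x_t=-v(t,x_t),
\end{equation}
and a deterministic sampler solves this equation from $t=\infty$ down to $t=0$.

Two backward trajectories separate at a rate of at most $\sup_x\lambda_{\max}(\nabla v(t,x))$. The time integral of this quantity therefore governs the amplification of errors, as well as the Lipschitz constant of the resulting map from $\gamma_d$ to $p$. We find the worst-case value of this rate, and the least regularity of $p$ that makes the map Lipschitz.

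\subsection{Previous works and contributions}

Let $p=e^{-u+a}$ with $u$ being $\alpha$-strongly convex. When $a=0$, the flow map is $\alpha^{-1/2}$-Lipschitz \citep{km,ms}, like the Brenier map \citep{caf}. Lipschitz perturbations $a$ were treated by \citet{fms}. The best constant previously available for them is $\alpha^{-1/2}\exp(\ell^2/2+2\ell)$ with $\ell=\Lip(a)/\sqrt\alpha$, due to \citet{bp}. A dimension-free bound for the Brenier map in this setting was recently obtained by \citet{gw}.

Our starting point is Theorem 1 of \citet{s25}. For $a$ locally $\beta$-H\"older, $\beta\in(0,1]$, it states that
\begin{equation}\label{eq:old}
\sup_x\lambda_{\max}(\nabla s(t,x))\le Ce^{-2t}(1+t^{\beta/2-1})-1 .
\end{equation}
The constant depends on $d$, and one of three further hypotheses is required: compact support, an upper bound on $\nabla^2u$, or boundedness of $a$. That paper asks for the minimal conditions under which a Lipschitz transport map exists. For globally H\"older $a$, \citet{s26} later removed the three hypotheses and the dependence on $d$, and extended the analysis to flow matching. The sharpness obtained there concerns the rates in $t$ and $d$.

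We allow an arbitrary modulus of continuity $\omega$ and prove three results.
\begin{itemize}
\item Theorem~\ref{th:main} replaces \eqref{eq:old} by an identity for the worst case, valid for all $t$, $d$, $\alpha$ and $\omega$. It improves the earlier bounds even for Lipschitz $a$, where it leads to the optimal transport constant (Corollary~\ref{cor:lip}).
\item Theorem~\ref{th:flow} shows that the Dini condition is sufficient for the flow map to be Lipschitz, with a dimension-free constant, and that it is necessary when $d\ge2$.
\item Theorem~\ref{th:all} gives a necessary and sufficient condition on $\omega$ for the existence of an injective Lipschitz transport map of any kind. This condition is weaker than the Dini condition.
\end{itemize}

Theorem~\ref{th:main} rests on the posterior covariance formula for $\nabla s$, as do \citet{bp} and \citet{s25}. Instead of comparing the posterior with a log-concave measure, we reduce the problem to a segment by the localization lemma of \citet{ls}. Localization was applied to uniformly log-concave measures by \citet{mso}.

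Theorem~\ref{th:all} is related to the prescribed Jacobian equation. \citet{bk98} and \citet{mc} found continuous densities that are not Jacobians of bi-Lipschitz maps; see \citet{dk} and \citet{tak} for later developments. Multiscale constructions of solutions appear in \citet{ry} and \citet{bk02}, the latter under a summability condition of Dini type. We are not aware of an earlier determination of the critical modulus. Our counterexample uses the idea of Burago and Kleiner of forcing the stretch of a segment to increase from one scale to the next, and its thin boxes resemble those of \citet{dm}. Our construction iterates the method of \citet{moser}.

\subsubsection*{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:results} contains the statements.
\item Section~\ref{sec:proof} proves Theorem~\ref{th:main}.
\item Appendix~\ref{app:flow} makes the bound explicit and treats the probability flow.
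\item Appendix~\ref{app:all} proves Theorem~\ref{th:all}.
\end{itemize}

\subsection{Preliminaries and notations}

A \emph{modulus} is a nondecreasing subadditive function $\omega:\R_+\to\R_+$ that vanishes at $0$ and only there. A jump at $0$ is allowed. Subadditivity gives
\begin{equation}\label{eq:sub}
\omega(Rr)\le(1+R)\,\omega(r)\quad(R\ge0),\qquad \frac{\omega(r')}{r'}\le2\,\frac{\omega(r)}r\quad(0<r\le r').
\end{equation}
A function $a$ \emph{has modulus $\omega$} if it is Borel and $|a(x)-a(y)|\le\omega(\|x-y\|)$ for all $x,y$.

We identify measures with their densities. We write $\xi$ and $Z$ for standard Gaussian variables in $\R$ and $\R^d$, and $\Phi$ for the distribution function of $\xi$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $|F|^2=\tr(FF^\top)$ for a matrix $F$. The letters $c,C$ denote positive constants whose value may change, and $A\asymp B$ means $cB\le A\le CB$. In Section~\ref{sec:results} these constants are universal.

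\section{Lipschitz-type regularity}\label{sec:results}

Fix $\alpha>0$ and a modulus $\omega$. We denote by $\cP_d(\alpha,\omega)$ the set of probability densities on $\R^d$ that satisfy the following condition.

\begin{assumption}\label{as}
One has $p=\exp(-u+a)$, where $u:\R^d\to\R\cup\{+\infty\}$ is such that $u-\frac\alpha2\|\cdot\|^2$ is convex, and $a:\R^d\to\R$ has modulus $\omega$.
\end{assumption}

No smoothness of $u$ is needed, and the support may be any convex set with nonempty interior. The choice $\omega(r)=K(r^\beta+r)$ covers the perturbations of \citet{s25}, and $\omega(r)=Kr^\beta$ is the class of \citet{s26}. A modulus that is constant on $(0,\infty)$ describes bounded measurable perturbations.

\subsection{One-sided Lipschitz regularity}

The bound involves the scale $\sigma_t$, which increases from $0$ to $\alpha^{-1/2}$, and a one-dimensional quantity $\cE_\omega$:
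\begin{equation}\label{eq:E}
\sigma_t:=\Big(\alpha+\frac1{e^{2t}-1}\Big)^{-1/2},\qquad
\cE_\omega(\sigma):=\sup_b\frac{\E\big[(\xi^2-1)\,e^{b(\sigma|\xi|)}\big]}{\E\big[e^{b(\sigma|\xi|)}\big]} .
\end{equation}
The supremum is over all $b:\R_+\to\R$ with modulus $\omega$.

\begin{theorem}[Optimal one-sided Lipschitz bound]\label{th:main}
For every $d\ge1$ and every $t>0$,
\[
\sup_{p\in\cP_d(\alpha,\omega)}\ \sup_{x\in\R^d}\lambda_{\max}\big(\nabla s(t,x)+\Id\big)
=\Lambda_t:=\frac1{\alpha(e^{2t}-1)+1}\Big(1-\alpha+\frac{\cE_\omega(\sigma_t)}{1-e^{-2t}}\Big).
\]
\end{theorem}

We prove this in Section~\ref{sec:proof}. The supremum is already approached at $x=0$ by Gaussian measures perturbed in a single coordinate. Thus neither the dimension nor the shape of $u$ can make the score less regular. The next result evaluates $\cE_\omega$.

\begin{proposition}\label{prop:E}
Let $R_\sigma:=\inf\{R\ge1:\omega(\sigma R)\le R^2\}$. Then $\cE_\omega(\sigma)\asymp\omega(\sigma R_\sigma)$. In particular,
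\begin{equation}\label{eq:Eb}
c\,\omega(\sigma)\le\cE_\omega(\sigma)\le C\big(\omega(\sigma)+\omega(\sigma)^2\big),
\end{equation}
and for $\omega(r)=Kr^\beta$ one has $\cE_\omega(\sigma)\asymp K\sigma^\beta+(K\sigma^\beta)^{2/(2-\beta)}$. For $\omega(r)=Lr$,
\begin{equation}\label{eq:Elip}
\cE_\omega(\sigma)=(L\sigma)^2+L\sigma\,\frac{\Phi'(L\sigma)}{\Phi(L\sigma)} .
\end{equation}
\end{proposition}

The proof is in Section~\ref{sec:E}. It follows that $\Lambda_t\asymp\omega(\sqrt t)/t$ for small $t$ whenever $\omega(r)/r^2\to\infty$ and $\omega(0^+)\le1$; by \eqref{eq:sub}, the first condition always holds. We also recover \eqref{eq:old} with a constant that depends only on $\alpha$ and $K$. For comparison with \eqref{eq:Elip}, the estimate of \citet{bp} corresponds to $(L\sigma)^2+2L\sigma$.

\subsection{Lipschitz regularity of the Probability Flow ODE}

Let $T_t(x)$ be the solution of \eqref{eq:ode} that tends to $x$ as $t\to\infty$. The \emph{flow map}, or Kim--Milman map, is $T:=\lim_{t\to0}T_t$. We check in Section~\ref{sec:flow} that for $p\in\cP_d(\alpha,\omega)$ this limit exists almost everywhere and that $T_\#\gamma_d=p$.

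\begin{theorem}[Threshold for the probability flow]\label{th:flow}\leavevmode
\begin{enumerate}
\item If $\int_0^1\omega(r)\frac{\mathrm dr}r<\infty$, then the flow map of every $p\in\cP_d(\alpha,\omega)$ is injective and
\[
\Lip(T)\le\frac1{\sqrt\alpha}\exp\Big(\int_0^{1/\sqrt\alpha}\cE_\omega(\sigma)\frac{\mathrm d\sigma}\sigma\Big)<\infty .
\]
\item If $\int_0^1\omega(r)\frac{\mathrm dr}r=\infty$ and $d\ge2$, then there is $p\in\cP_d(\alpha,\omega)$ whose flow map is continuous but not Lipschitz.
\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:flow} and~\ref{sec:nondini}. By Gr\"onwall's lemma, the density in the second part satisfies $\int_0^1\sup_x\lambda_{\max}(\nabla s(t,x))\,\mathrm dt=\infty$. For $\omega(r)=Kr^\beta$ and $\kappa=K\alpha^{-\beta/2}$, the first part gives
\[
\Lip(T)\le\alpha^{-1/2}\exp\big(C\beta^{-1}(\kappa+\kappa^{2/(2-\beta)})\big).
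\]
For $\beta=1$ its bound cannot be improved by any transport map.

\begin{corollary}[Optimal constant for log-Lipschitz perturbations]\label{cor:lip}
Let $\omega(r)=Lr$ and $\ell=L/\sqrt\alpha$. The flow map of every $p\in\cP_d(\alpha,\omega)$ satisfies
\[
\Lip(T)\le\frac{2\,\Phi(\ell)\,e^{\ell^2/2}}{\sqrt\alpha}.
\]
For $p(y)\propto\exp(-\frac\alpha2\|y\|^2+L|y_1|)$, no map that pushes $\gamma_d$ to $p$ has a smaller Lipschitz constant.
\end{corollary}

See Section~\ref{sec:cor} for the proof. The extremal density is the example with which \citet{fms} showed that the factor $e^{\ell^2/2}$ is unavoidable.

\subsection{Lipschitz regularity of other transport maps}

Theorem~\ref{th:flow} suggests that the Dini condition might be necessary for every reasonable transport map. This is false, and the correct condition involves
\[
\cJ(\omega):=\int_0^1\frac{\omega(r)}{\log\big(e+1/\omega(r)\big)}\,\frac{\mathrm dr}r .
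\]

\begin{theorem}[Threshold for injective transport]\label{th:all}
Let $d\ge2$. Every $p\in\cP_d(\alpha,\omega)$ is the image of $\gamma_d$ under an injective Lipschitz map $\R^d\to\R^d$ if and only if $\cJ(\omega)<\infty$.
\end{theorem}

Appendix~\ref{app:all} contains the proof. As an illustration, let $\omega(r)$ behave like $(\log\frac1r)^{-1}(\log\log\frac1r)^{-\theta}$ near $0$. The flow map is Lipschitz on the whole class exactly when $\theta>1$, whereas injective Lipschitz maps exist on the whole class exactly when $\theta>0$.

By Lemma~\ref{lem:inj} below, a Lipschitz transport map onto $p$ is automatically injective if it is a locally uniform limit of homeomorphisms. The obstruction therefore applies to every sampler obtained as such a limit of ODE flows, whatever the velocity field. It also applies to the Brenier map $\nabla\phi$, which is the limit of $\nabla\phi+\Id/n$.

Two questions remain open. We do not know the threshold for maps that are not injective. The Lipschitz constant that we obtain in Theorem~\ref{th:all} depends on $d$, and we do not know whether it must.

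\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\subsection{Preliminaries}

The conditional law of $X_0$ given $X_t=x$ is
\[
p^{t,x}(y)\propto p(y)\exp\Big(-\frac{\|x-e^{-t}y\|^2}{2(1-e^{-2t})}\Big).
\]
Differentiation under the integral gives the standard formulas \citep[see][]{bp,s25}
\begin{equation}\label{eq:tw}
v(t,x)=\frac{e^{-t}}{1-e^{-2t}}\int(y-e^{-t}x)\,\mathrm dp^{t,x}(y),\qquad
\nabla v(t,x)=\frac{e^{2t}\Cov(p^{t,x})}{(e^{2t}-1)^2}-\frac{\Id}{e^{2t}-1}.
\end{equation}
Under Assumption~\ref{as}, the measure $p^{t,x}$ has the form considered in the next statement, with $\sigma=\sigma_t$.

\begin{proposition}\label{prop:cov}
Let $g:\R^d\to\R_+$ be log-concave and let $a$ have modulus $\omega$. Any probability density $\mu(y)\propto g(y)\exp\big(a(y)-\frac{\|y\|^2}{2\sigma^2}\big)$ satisfies $\lambda_{\max}(\Cov(\mu))\le\sigma^2(1+\cE_\omega(\sigma))$.
\end{proposition}

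\subsection{Concentration on a segment}

\begin{lemma}\label{lem:1d}
Proposition~\ref{prop:cov} holds when $d=1$ and $g$ is continuous on a compact interval $I$ and zero outside $I$.
\end{lemma}

\begin{proof}
Let $r_0$ maximize $g(r)e^{-r^2/2\sigma^2}$ on $I$, and write
\[
g(r)e^{-r^2/2\sigma^2}=h(r)\,e^{-(r-r_0)^2/2\sigma^2}.
\]
The function $h$ is log-concave. It is maximal at $r_0$. Indeed, otherwise $\log h$ would grow at least linearly on one side of $r_0$, and for $r$ close to $r_0$ this would outweigh the quadratic term. Hence $h(r_0\pm\varrho)$ is nonincreasing in $\varrho\ge0$.

Conditionally on either side of $r_0$ that has positive mass, the distance $\varrho=|r-r_0|$ has density proportional to $h(r_0\pm\varrho)\,e^{b(\varrho)-\varrho^2/2\sigma^2}$. Here $b(\varrho)=a(r_0\pm\varrho)$ has modulus $\omega$. By Chebyshev's association inequality, removing the nonincreasing factor can only increase the mean of $\varrho^2$. This mean is therefore at most $\sigma^2(1+\cE_\omega(\sigma))$ on each side. Finally, $\Var(\mu)\le\int(r-r_0)^2\,\mathrm d\mu$.
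\end{proof}

\subsection{Reduction of the covariance to a segment}

We use the following case of the localization lemma.

\begin{lemma}[{\citealp[Lemma 2.5]{ls}}]\label{lem:ls}
Let $f_1,f_2:\R^d\to\R$ be continuous and compactly supported, with positive integrals. There are points $y_0,y_1\in\R^d$ and an affine function $l:[0,1]\to\R_+$ such that
\[
\int_0^1l(\tau)^{d-1}f_i\big((1-\tau)y_0+\tau y_1\big)\,\mathrm d\tau>0,\qquad i=1,2 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
The function $g$ grows at most exponentially and $a$ at most linearly, so $\mu$ has moments of all orders. Multiplying $g$ by the indicators of large balls, we may assume that $g$ is bounded with bounded support. Next, convolve both $g$ and $a$ with the uniform density on $B(0,1/n)$. This preserves the log-concavity of $g$, by Pr\'ekopa's theorem, and the modulus of $a$. The resulting densities converge to $\mu$ almost everywhere and boundedly, and they vanish outside a fixed compact set. We may therefore assume that $g$ and $a$ are continuous and that $g$ has compact support.

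Put $M=\sigma^2(1+\cE_\omega(\sigma))$. Suppose that $\int f^2\,\mathrm d\mu>M$, where $f(y)=\langle e,y-\int z\,\mathrm d\mu(z)\rangle$ and $\|e\|=1$. Let $D$ be the maximum of $|f|$ on the support of $\mu$. Both functions $(f^2-M\pm Df)\mu$ have positive integral. Lemma~\ref{lem:ls} then provides a segment, and on it a probability measure $\nu\propto l^{d-1}\mu$, such that
\[
\int f^2\,\mathrm d\nu-M>D\,\Big|\int f\,\mathrm d\nu\Big|\ge\Big(\int f\,\mathrm d\nu\Big)^2 .
\]
Thus $\Var_\nu(f)>M$, and in particular the segment is not a point.

Parametrize the segment by arclength $r$. Along it, $\|y\|^2-r^2$ is affine, $l^{d-1}g$ is continuous and log-concave, and $a$ has modulus $\omega$. Lemma~\ref{lem:1d} gives $\Var_\nu(r)\le M$. Since $f$ is affine in $r$ with slope in $[-1,1]$, this is a contradiction.
\end{proof}

\subsection{Final estimate on $\lambda_{\max}(\nabla s(t,\cdot))$}

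A direct computation gives
\begin{equation}\label{eq:id}
\frac{e^{2t}\sigma_t^2}{(e^{2t}-1)^2}=\frac{\dot\sigma_t}{\sigma_t}=\frac1{(1-e^{-2t})(\alpha(e^{2t}-1)+1)},\qquad
\lambda_t:=\frac{\dot\sigma_t}{\sigma_t}-\frac1{e^{2t}-1}=\frac{1-\alpha}{\alpha(e^{2t}-1)+1}.
\end{equation}
By \eqref{eq:tw} and Proposition~\ref{prop:cov},
\begin{equation}\label{eq:up}
\lambda_{\max}(\nabla v(t,x))\le\lambda_t+\frac{\dot\sigma_t}{\sigma_t}\,\cE_\omega(\sigma_t)=\Lambda_t .
\end{equation}
Conversely, let $b:\R_+\to\R$ have modulus $\omega$. Then $p(y)\propto\exp(-\frac\alpha2\|y\|^2+b(|y_1|))$ belongs to $\cP_d(\alpha,\omega)$. The first marginal of $p^{t,0}$ is even, so its variance is $\sigma_t^2\,\E[\xi^2e^{b(\sigma_t|\xi|)}]/\E[e^{b(\sigma_t|\xi|)}]$. Taking the supremum over $b$ in \eqref{eq:tw} shows that \eqref{eq:up} is optimal. \qed

\appendix
\section{Proofs of the explicit bounds and of the results on the flow}\label{app:flow}

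\subsection{Proof of Proposition \ref{prop:E}}\label{sec:E}

Constants are universal in this proof. By rescaling $\omega$ we may take $\sigma=1$. Put $R=R_1$ and $\kappa=\omega(R)$. Monotonicity of $\omega$ gives $\kappa\le R^2$, with equality if $R>1$. For a function $b$ with modulus $\omega$ and $b(0)=0$, let $\mu_b\propto e^{b(|\cdot|)}\gamma_1$ and $m_b=\int r^2\,\mathrm d\mu_b$. Then $\cE_\omega(1)=\sup_bm_b-1$.

\emph{Upper bound.} By \eqref{eq:sub}, $|b(r)|\le\kappa(1+r/R)$. If $\kappa\le1$, then
\[
m_b-1=\frac{\E[(\xi^2-1)(e^{b(|\xi|)}-1)]}{\E[e^{b(|\xi|)}]}\le C\kappa .
\]
If $\kappa>1$, then $|b(r)|\le\kappa+\sqrt\kappa\,r$, and Jensen's inequality gives
\[
e^{m_b/4}\le\frac{\E[e^{\xi^2/4+b(|\xi|)}]}{\E[e^{b(|\xi|)}]}\le\frac{Ce^{2\kappa}}{e^{-\kappa-\sqrt\kappa}} .
\]
Hence $m_b\le C\kappa$.

\emph{Lower bound.} Let $\kappa_0=\min(\omega(1),1)$. The function $b(r)=\frac12\kappa_0\min(r,1)$ has modulus $\omega$ by \eqref{eq:sub}. Gaussian integration by parts gives $m_b-1=\int|r|\,b'(|r|)\,\mathrm d\mu_b\ge c\kappa_0$. This suffices when $\kappa\le64$, because $\kappa_0=\kappa$ if $R=1$ and $\kappa_0=1$ otherwise.

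When $\kappa>64$ we have $\kappa=R^2$, and $b(r)=\frac R2\min(r,R)$ has modulus $\omega$. The density of $\mu_b$ increases on $[0,R/2]$, so $\mu_b(|r|\ge R/4)\ge1/2$. Therefore $m_b-1\ge\kappa/32-1\ge\kappa/64$.

\emph{Consequences.} If $R>1$, then $R^2=\omega(R)\le2R\,\omega(1)$, so $\kappa\le4\omega(1)^2$. This gives \eqref{eq:Eb}. For $\omega(r)=Kr^\beta$ one has $R=\max(1,K^{1/(2-\beta)})$.

For $\omega(r)=Lr$, the function $Lr-b(r)$ is nondecreasing for every admissible $b$. By the association inequality, $b(r)=Lr$ is therefore optimal. For this choice $|r|$ follows the law $\mathcal N(L,1)$ conditioned to be positive. Its mean is $L+\Phi'(L)/\Phi(L)$, and $m_b-1=L\int|r|\,\mathrm d\mu_b$. This is \eqref{eq:Elip}. \qed

\subsection{A lemma on injective transport maps}

From now on, constants may depend on $d$, $\alpha$, $\omega$ and on the fixed maps and densities under discussion. They never depend on times or scales.

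\begin{lemma}\label{lem:inj}
Let $T:\R^d\to\R^d$ be Lipschitz and suppose that $T_\#\gamma_d$ has a bounded density.
\begin{enumerate}
\item If $T$ is a locally uniform limit of homeomorphisms of $\R^d$, then $T$ is injective.
\item If $T$ is injective, then $T(\R^d)$ is open and $T^{-1}$ is locally Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a segment of length $|J|\ge0$. Suppose that $T^{-1}(J)$ meets every sphere centred at $x$ of radius less than $\varrho$, where $0<\varrho\le1$. For small $\eta$, we can then find $c\varrho/\eta$ disjoint balls of radius $\eta$ centred in $T^{-1}(J)\cap B(x,1)$. The map $T$ sends them into the $C\eta$-neighbourhood of $J$. Comparing masses gives $\varrho\,\eta^{d-1}\le C(|J|+\eta)\eta^{d-1}$. Letting $\eta\to0$, we obtain
\begin{equation}\label{eq:tube}
\varrho\le C|J|,
\end{equation}
with $C$ locally uniform in $x$.

For the first claim, let $T_n\to T$ be homeomorphisms, and suppose that $T(x)=T(x')$ with $x\ne x'$. The curve $T_n^{-1}([T_n(x),T_n(x')])$ meets each sphere around $x$ of radius less than $\|x-x'\|$. By compactness, so does $T^{-1}(\{T(x)\})$. This contradicts \eqref{eq:tube} with $|J|=0$.

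For the second claim, invariance of domain shows that $T$ is a homeomorphism onto an open set. Apply \eqref{eq:tube} to $J=[T(x),T(x')]$ and $\varrho=\|x-x'\|$, with $T(x)$ and $T(x')$ in a small ball of that set.
\end{proof}

\subsection{Construction of the flow map and proof of Theorem \ref{th:flow}, part 1}\label{sec:flow}

By \eqref{eq:tw} and Theorem~\ref{th:main},
\[
-(e^{2t}-1)^{-1}\Id\preceq\nabla v(t,x)\preceq\Lambda_t\Id .
\]
Both bounds are locally bounded on $(0,\infty)$ and are $O(e^{-2t})$ at infinity. Also $\|v(t,0)\|=O(e^{-t})$ at infinity, by \eqref{eq:tw}. Equation \eqref{eq:ode} can therefore be solved from $t=\infty$, and each $T_t$ with $t>0$ is a bi-Lipschitz homeomorphism of $\R^d$. The Fokker--Planck equation $\partial_tp_t=\dv(p_tv)$ gives $(T_t)_\#\gamma_d=p_t$. Gr\"onwall's lemma gives $\Lip(T_t)\le\exp\int_t^\infty\Lambda_\tau\,\mathrm d\tau$.

Since $s(t,X_t)=-(1-e^{-2t})^{-1/2}\,\E[Z\mid X_t]$, where $Z$ is the Gaussian noise in $X_t$, we have $\int\|s(t,\cdot)\|^2\,\mathrm dp_t\le d/(1-e^{-2t})$. Hence $\int_0^1\int\|v(t,T_t(x))\|\,\mathrm d\gamma_d(x)\,\mathrm dt<\infty$. So $T_t$ converges almost everywhere as $t\to0$, and its limit pushes $\gamma_d$ to $p$.

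By \eqref{eq:id} and \eqref{eq:up},
\[
\int_0^\infty\Lambda_t\,\mathrm dt=-\frac12\log\alpha+\int_0^{1/\sqrt\alpha}\cE_\omega(\sigma)\frac{\mathrm d\sigma}\sigma .
\]
Under the Dini condition this is finite, by \eqref{eq:Eb}. The maps $T_t$ are then uniformly Lipschitz, so they converge locally uniformly and $T$ satisfies the stated bound. As $p$ is bounded, Lemma~\ref{lem:inj} shows that $T$ is injective. \qed

\subsection{Proof of Corollary \ref{cor:lip}}\label{sec:cor}

By \eqref{eq:Elip}, the exponent in Theorem~\ref{th:flow} equals
\[
\int_0^\ell\Big(r+\frac{\Phi'(r)}{\Phi(r)}\Big)\mathrm dr=\frac{\ell^2}2+\log(2\Phi(\ell)).
\]
Conversely, let an $M$-Lipschitz map push $\gamma_d$ to the stated density $p$. The preimage of $\{y_1\le0\}$ has Gaussian measure $1/2$. The Gaussian isoperimetric inequality then gives $p(\{y_1\le Mr\})\ge\Phi(r)$ for $r>0$. The first marginal of $p$ has density $\sqrt\alpha\,\Phi'(0)/(2\Phi(\ell)e^{\ell^2/2})$ at $0$. Letting $r\to0$ gives the result. \qed

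\subsection{Proof of Theorem \ref{th:flow}, part 2}\label{sec:nondini}

We may assume that $\omega(0^+)=0$. Otherwise, replace $\omega$ by the smaller modulus $\omega(0^+)/\log(e+1/r)$, for which the Dini integral and $\cJ$ are both infinite.

Let $(\varrho,\theta)$ be the polar coordinates of $(y_1,y_2)$. We adapt the classical counterexample for the Poisson equation and set
\[
a(y)=c_0\,\omega(\min(\varrho,1))\cos2\theta,\qquad p(y)\propto e^{-\alpha\|y\|^2/2+a(y)} .
\]
For two points at distance $r$ with $\varrho\le\varrho'$, the values of $a$ differ by at most $c_0\omega(r)+Cc_0\,\omega(\varrho)\min(1,r/\varrho)$. By \eqref{eq:sub}, $a$ has modulus $\omega$ when $c_0$ is small. It is also bounded, and even in each coordinate.

Completing the square in the formula for $p_t$ gives
\[
v(t,x)=\lambda_tx+\frac{m_t}{\sigma_t}\,\nabla\log H_t\Big(\frac{m_tx}{\sigma_t}\Big),\qquad
H_t(\zeta)=\E\big[e^{a(\sigma_t(\zeta+Z))}\big],\qquad m_t=\frac{e^t}{\alpha(e^{2t}-1)+1}.
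\]
As $t\to0$, we have $m_t\to1$ and $\sigma_t\sim\sqrt{2t}$. Moreover $\nabla H_t(\zeta)=\E[Z(e^{a(\sigma_t(\zeta+Z))}-e^{a(\sigma_t\zeta)})]$, so
\begin{equation}\label{eq:speed}
\|v(t,x)\|\le C\|x\|+C\omega(\sqrt t)/\sqrt t\qquad(t\le1).
\end{equation}
In particular, $T_t\to T$ locally uniformly and $T$ is continuous. By symmetry, the flow fixes $0$ and preserves the half-line $\R_+e_1$.

The function $h(z):=H_t(ze_1)=1+\E[(e^{a(\sigma_tZ)}-1)e^{zZ_1-z^2/2}]$ is even, and $|h'''|\le C\omega(\sigma_t)$ on $[0,1]$. Let $\varrho_Z$ be the norm of $(Z_1,Z_2)$. For small $t$,
\[
h''(0)=\E[(Z_1^2-1)a(\sigma_tZ)]+O(\omega(\sigma_t)^2)
=\frac{c_0}4\E\big[\varrho_Z^2\,\omega(\min(\sigma_t\varrho_Z,1))\big]+O(\omega(\sigma_t)^2)\ge c\,\omega(\sigma_t).
\]
Hence there are $c_1,t_0>0$ such that
\begin{equation}\label{eq:axis}
v_1(t,ze_1)\ge\Big(c\,\frac{\omega(\sqrt t)}t-C\Big)z\qquad\text{for }t\le t_0,\quad0\le z\le c_1\sqrt t .
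\end{equation}
We decrease $t_0$ so that $C<1/(2t_0)$ in this inequality.

For $t<t_0$, consider the trajectory $\tau\mapsto z_\tau e_1$ of \eqref{eq:ode} with $z_t=c_1\sqrt t$. By \eqref{eq:axis}, $z_\tau/\sqrt\tau$ decreases on $[t,t_0]$, so \eqref{eq:axis} applies throughout this interval. As $t\to0$,
\[
z_{t_0}\le C\sqrt t\,\exp\Big(-c\int_t^{t_0}\frac{\omega(\sqrt\tau)}\tau\,\mathrm d\tau\Big)=o(\sqrt t).
\]
On the other hand, \eqref{eq:speed} gives $z_0=c_1\sqrt t+o(\sqrt t)$. The point $x=T_{t_0}^{-1}(z_{t_0}e_1)$ therefore satisfies $\|x\|=o(\sqrt t)$ and $\|T(x)-T(0)\|\sim c_1\sqrt t$. So $T$ is not Lipschitz. \qed

\section{Proof of Theorem \ref{th:all}}\label{app:all}

If $\omega(0^+)>0$, then $\cJ(\omega)=\infty$, and we pass to a smaller modulus as in Section~\ref{sec:nondini}. We thus assume that $\omega(0^+)=0$. For $j\ge2$, set
\[
I_j=\{r\in(0,1]:2^{-j}\le\omega(r)<2^{1-j}\},\qquad N_j=\int_{I_j}\frac{\mathrm dr}r .
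\]
Each $I_j$ is an interval, each $N_j$ is finite, and
\begin{equation}\label{eq:J}
\cJ(\omega)<\infty\iff\sum_{j\ge2}2^{-j}N_j/j<\infty .
\end{equation}
Both halves of the proof express the same fact: an oscillation of size $\epsilon$ changes the Lipschitz constant by about $\epsilon$ once in every block of about $\log(1/\epsilon)$ dyadic scales.

\subsection{Construction of the map when $\cJ(\omega)<\infty$}

\subsubsection{A local solution of the divergence equation}

The field below may have a large gradient, but its diagonal entries are small in a basis of our choice.

\begin{lemma}\label{lem:div}
Let $0<r'\le r\le1$. Let $f$ be smooth and supported in $\overline B(z,\sqrt d\,r)$, with $\int f\,\mathrm d\gamma_d=0$ and $\|\nabla^mf\|\le\epsilon\,r'^{-m}$ for $m=0,1,2$. For any orthonormal coordinates, there is a smooth field $V$ supported in $B(z,Cr)$ such that
\[
\dv(\gamma_dV)=\gamma_df,\qquad\|\nabla^mV\|\le C\epsilon\,r\,r'^{-m}\quad(m=0,1,2),\qquad|\partial_iV_i|\le C\epsilon\quad(1\le i\le d).
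\]
The constant $C$ depends only on $d$.
\end{lemma}

\begin{proof}
In these coordinates, $\gamma_d$ is still a product measure. Let $\theta_i(x_i)\in[0,1]$ be a smooth cutoff at scale $r$, equal to $1$ for $|x_i-z_i|\le\sqrt d\,r$ and to $0$ for $|x_i-z_i|\ge2\sqrt d\,r$. Define $f^0=f$ and
\[
f^i=\theta_i(x_i)\,\frac{\int f^{i-1}\,\mathrm d\gamma_1(x_i)}{\int\theta_i\,\mathrm d\gamma_1}.
\]
Since $\theta_i=1$ on the support of $f^{i-1}$, all the $f^i$ satisfy the same bounds as $f$, up to constants. Also $f^d=0$. The difference $g_i=f^{i-1}-f^i$ has zero $\gamma_1$-integral in $x_i$. Therefore
\[
V_i(x)=e^{x_i^2/2}\int_{-\infty}^{x_i}g_i(x_1,\dots,\tau,\dots,x_d)\,e^{-\tau^2/2}\,\mathrm d\tau
\]
is supported in $B(z,Cr)$ and solves $\partial_iV_i-x_iV_i=g_i$. Summing over $i$ gives the equation.

For $w\in C^1_c(\R)$, the inequality $e^{x^2/2}\int_{|x|}^\infty e^{-\tau^2/2}\,\mathrm d\tau\le1/|x|$ gives $|xw(x)|\le\|w'-xw\|_\infty$. Hence $\|w'\|_\infty\le2\|w'-xw\|_\infty$, as in Stein's method. If the support of $w$ lies in an interval of length $Cr$, we also get $\|w\|_\infty\le Cr\|w'-xw\|_\infty$.

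Apply these bounds, in the variable $x_i$, to $w=\partial^\nu V_i$ with $|\nu|\le2$. This function solves
\[
\partial_iw-x_iw=\partial^\nu g_i+\nu_i\,\partial^{\nu-e_i}V_i .
\]
By induction on $|\nu|$, the right-hand side is at most $C\epsilon\,r'^{-|\nu|}$, and the claimed estimates follow.
\end{proof}

\subsubsection{Reduction and multiscale decomposition}

Let $p=e^{-u+a}\in\cP_d(\alpha,\omega)$, and let $a_0$ be a mollification of $a$ at scale $1$. Then $a_0$ is Lipschitz and $a-a_0$ is bounded. By Theorem~\ref{th:flow}, the flow map $T^q$ of $q\propto e^{-u+a_0}$ is injective and Lipschitz. Put $\rho\propto e^{(a-a_0)\circ T^q}$, normalized so that $\int\rho\,\mathrm d\gamma_d=1$. Then $T^q$ pushes $\rho\gamma_d$ to $p$. Moreover $c\le\rho\le C$, and $\rho$ has modulus $C\omega$. It therefore suffices to transport $\gamma_d$ to $\rho\gamma_d$.

Choose $r_0\le1$ with $\omega(r_0)\le1/4$; it will be decreased later, and constants do not depend on it. Set
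\[
\epsilon_k=\omega(r_k),\qquad r_{k+1}=r_k\sqrt{\epsilon_k}.
\]
If $r_k\in I_j$, then $\log(r_k/r_{k+1})\ge cj$. So at most $1+CN_j/j$ of the $r_k$ lie in $I_j$, and \eqref{eq:J} gives
\begin{equation}\label{eq:sum}
\sum_k\epsilon_k<\infty .
\end{equation}

Let $\chi\ge0$ be smooth and supported in $[-1,1]^d$, with integer translates that sum to $1$. For $z\in r_k\mathbb Z^d$, put $\chi_{k,z}=\chi((\cdot-z)/r_k)$ and
\[
\langle f\rangle_{k,z}=\frac{\int f\chi_{k,z}\,\mathrm d\gamma_d}{\int\chi_{k,z}\,\mathrm d\gamma_d},\qquad\Pi_kf=\sum_z\langle f\rangle_{k,z}\,\chi_{k,z}.
\]
Each $\Pi_k$ preserves $\gamma_d$-integrals. Fix $n$, and define $\rho_k=\Pi_k\Pi_{k+1}\cdots\Pi_n\rho$ for $0\le k\le n$. All estimates below are uniform in $n$.

The coefficient of $\chi_{k,z}$ in $\rho_k$ is an average of values of $\rho$ on $B(z,Cr_k)$. Consequently,
\[
c\le\rho_k\le C,\qquad|\rho_k-\rho|\le C\epsilon_k,\qquad\|\nabla^m\rho_k\|\le C\epsilon_kr_k^{-m}\quad(m=1,2).
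\]
For $k<n$, we have $\rho_{k+1}-\rho_k=\sum_zf_z$ with $f_z=\chi_{k,z}\,(\rho_{k+1}-\langle\rho_{k+1}\rangle_{k,z})$. Each $f_z$ satisfies the hypotheses of Lemma~\ref{lem:div} with $(r,r',\epsilon)=(r_k,r_{k+1},C\epsilon_k)$.

\subsubsection{Iteration along the principal axes}

We construct diffeomorphisms $\Psi_k$ that push $\rho_0\gamma_d$ to $\rho_k\gamma_d$, starting with $\Psi_0=\Id$. Given $\Psi_k$, let $F_k=(\nabla\Psi_k)\circ\Psi_k^{-1}$. For each $z\in r_k\mathbb Z^d$, let $V_z$ be the field that Lemma~\ref{lem:div} associates with $f_z$ \emph{in an eigenbasis of $F_k(z)F_k(z)^\top$}. For $\tau\in[0,1]$, set
\[
V=\sum_zV_z,\qquad\rho^\tau=(1-\tau)\rho_k+\tau\rho_{k+1},\qquad U_\tau=-V/\rho^\tau .
\]
Then $\partial_\tau(\rho^\tau\gamma_d)+\dv(\rho^\tau\gamma_dU_\tau)=0$. The supports of the $V_z$ have bounded overlap, so
\[
\|U_\tau\|\le C\epsilon_kr_k,\qquad\|\nabla U_\tau\|\le C\sqrt{\epsilon_k},\qquad\|\nabla^2U_\tau\|\le C\sqrt{\epsilon_k}/r_{k+1}.
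\]
Let $\phi_\tau$ be the flow of $U_\tau$ and $\phi=\phi_1$. The map $\phi$ pushes $\rho_k\gamma_d$ to $\rho_{k+1}\gamma_d$, and we put $\Psi_{k+1}=\phi\circ\Psi_k$. Gr\"onwall's lemma gives
\[
\|\nabla\phi_\tau-\Id\|\le C\sqrt{\epsilon_k},\qquad\|\nabla^2\phi\|\le C\sqrt{\epsilon_k}/r_{k+1},\qquad\Lip(\phi^{-1})\le C .
\]
Since $\|V\|\,\|\nabla\rho^\tau\|\le C\epsilon_k$, we also have
\begin{equation}\label{eq:Ephi}
E(y):=\nabla\phi(y)-\Id=-\int_0^1\frac{\nabla V}{\rho^\tau}\big(\phi_\tau(y)\big)\,\mathrm d\tau+O(\epsilon_k).
\end{equation}

Define $M_k=\max_{i\le k}\sup|F_i|$ and $o_k=r_k\Lip(F_k)/M_k$. The identity $F_{k+1}\circ\phi=(\Id+E)F_k$ gives
\[
\Lip(F_{k+1})\le C\Lip(F_k)+CM_k\sqrt{\epsilon_k}/r_{k+1},\qquad\text{so}\qquad o_{k+1}\le C\sqrt{\epsilon_k}\,(o_k+1).
\]
We have $o_0=0$. If $r_0$ is small enough, induction gives $o_k\le1$, and hence $o_{k+1}\le C\sqrt{\epsilon_k}$, for all $k$.

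We now bound $M_k$. At a point $y$,
\[
|F_{k+1}(\phi(y))|^2=|F_k|^2+2\tr(EF_kF_k^\top)+|EF_k|^2,
\]
and the last term is at most $C\epsilon_kM_k^2$. Only boundedly many $z$ contribute to \eqref{eq:Ephi}, all within distance $Cr_k$ of $y$. For these,
\[
F_k(y)F_k(y)^\top=F_k(z)F_k(z)^\top+O(o_kM_k^2).
\]
By the choice of basis, $\tr\big(\nabla V_z\,F_k(z)F_k(z)^\top\big)$ involves only the diagonal entries of $\nabla V_z$. It is therefore $O(\epsilon_kM_k^2)$ everywhere. As $\|\nabla V_z\|\le C\sqrt{\epsilon_k}$, we obtain
\[
M_{k+1}^2\le M_k^2\big(1+C\epsilon_k+Co_k\sqrt{\epsilon_k}\big)\le M_k^2\big(1+C\epsilon_{\max(k-1,0)}\big).
\]
By \eqref{eq:sum}, $\Lip(\Psi_n)$ is bounded independently of $n$. So is $\sup_x\|\Psi_n(x)-x\|\le C\sum_k\epsilon_kr_k$.

Let $n\to\infty$. Then $\rho_n\to\rho$ uniformly. Along a subsequence, $\Psi_n$ and $\rho_0$ (which depends on $n$) converge locally uniformly to Lipschitz limits $\Psi$ and $\bar\rho$. These satisfy $c\le\bar\rho\le C$ and $\Psi_\#(\bar\rho\gamma_d)=\rho\gamma_d$. Thus $\Psi_\#\gamma_d$ has a bounded density, and $\Psi$ is injective by Lemma~\ref{lem:inj}.

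Finally, $\log\bar\rho$ is Lipschitz, so the flow map $\bar T$ of $\bar\rho\gamma_d$ is injective and Lipschitz by Theorem~\ref{th:flow}. The required map is $T^q\circ\Psi\circ\bar T$. \qed

\subsection{A counterexample when $\cJ(\omega)=\infty$}

\begin{proposition}\label{prop:jac}
Let $d\ge2$ and $\cJ(\omega)=\infty$. There is a bounded function $a$ with modulus $\omega$ that has the following property. For every smooth positive function $q$ on $\R^d$ and every ball $B\subset B(0,1)$, no Lipschitz map $f:B\to\R^d$ satisfies $\det\nabla f=qe^a$ almost everywhere.
\end{proposition}

This implies the remaining half of Theorem~\ref{th:all}. Let $p\propto e^{-\alpha\|\cdot\|^2/2+a}$, and suppose that an injective Lipschitz map $T$ pushes $\gamma_d$ to $p$. Its image is dense, since $p>0$. By Lemma~\ref{lem:inj}, $T^{-1}$ is defined and Lipschitz on some ball $B\subset B(0,1)$.

Let $f$ be $T^{-1}$ followed by $\Phi$ in each coordinate. Then $f$ is injective and Lipschitz, and $f(A)$ has volume $p(A)$ for every Borel set $A\subset B$. The area formula gives $|\det\nabla f|=p$ almost everywhere. The sign of the determinant is the local degree of the homeomorphism $f$, which is constant on $B$. After a reflection we have $\det\nabla f=p$, contradicting Proposition~\ref{prop:jac}.

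\subsubsection{Construction of the perturbation}

\emph{Scales.} Let $n_j=\min\big(2^j,\lfloor N_j/((4d+12)j)\rfloor\big)$. By \eqref{eq:J}, $\sum_j2^{-j}n_j=\infty$. Each $I_j$ contains $n_j$ disjoint intervals of the form $[2^{-(4d+12)j}r,\,r]$. List all these intervals from right to left, and call them levels $k=1,2,\dots$ Let $r_k$ be the right endpoint of the $k$-th interval, and let $\epsilon_k=2^{-j}$ if this interval lies in $I_j$. Put
\[
\delta_k=\epsilon_k^2,\qquad h_k=\delta_k^{2d+3}r_k,\qquad w_k=\delta_kh_k .
\]
The left endpoint of the interval is $\delta_k^2w_k$. Hence
\begin{equation}\label{eq:scales}
r_{k+1}\le\delta_k^2w_k,\qquad\epsilon_k\le\omega(w_k),\qquad\sum_k\epsilon_k=\infty,\qquad\sum_{i>k}\delta_i^3\le C\delta_k .
\end{equation}
The last bound holds because $n_j\le2^j$.

\emph{Boxes.} Consider all pairs $z,z'\in\delta_kr_k\mathbb Z^d\cap B(0,2)$ with $r_k/2\le\|z-z'\|\le2r_k$. For each pair, choose a closed rectangular box $Q$ that has $[z,z']$ as an edge and whose other $d-1$ side lengths equal $h_k$. These are the boxes of level $k$. A set of diameter $Cr_k$ meets at most $C\delta_k^{-2d}$ of their $2w_k$-neighbourhoods. With $e$ the unit direction of $z'-z$, put
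\[
\psi_Q(x)=\cos(\langle e,x\rangle/w_k).
\]
Boxes of the same level with parallel long edges have the same function $\psi_Q$.

\emph{The function.} Start with $b_j=0$ for all $j$. Go through the levels in increasing order, and through the finitely many boxes of each level. For a box $Q$ of level $k$ with $\epsilon_k=2^{-j}$, replace $b_j(x)$ by the nearest point of the interval
\[
\big[\psi_Q(x)-\dist(x,Q)/w_k,\ \psi_Q(x)+\dist(x,Q)/w_k\big].
\]
The new function equals $\psi_Q$ on $Q$ and takes values in $[-1,1]$. It is unchanged at distance at least $2w_k$ from $Q$, and wherever it already equalled $\psi_Q$. Being the median of three $2/w_k$-Lipschitz functions, it is $2/w_k$-Lipschitz.

Each $b_j$ is modified finitely many times. Let $a=\frac1{16}\sum_j2^{-j}b_j$ at the end of the process, and let $a_k$ be the same sum just after level $k$, with $a_0=0$. The ratio $\epsilon_k/w_k$ at least doubles from one level to the next, so
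\[
\Lip(a_k)\le\frac{\epsilon_k}{4w_k},\qquad\|a-a_k\|_\infty\le\frac{\epsilon_{k+1}}4 .
\]
If $w_{k+1}\le\|x-y\|<w_k$, then \eqref{eq:sub} and \eqref{eq:scales} give
\[
|a(x)-a(y)|\le\frac{\omega(w_k)}{4w_k}\|x-y\|+\frac{\omega(w_{k+1})}2\le\omega(\|x-y\|).
\]
If $\|x-y\|\ge w_1$, the same conclusion follows from $\|a\|_\infty\le\epsilon_1/4$. Thus $a$ has modulus $\omega$.

\begin{lemma}\label{lem:box}
For every box $Q$ of level $k$, one has $a=A+\epsilon_k\psi_Q/16$ on $Q$ outside a set of relative volume at most $C\delta_k$. Here $|A|\le1$ and $\Lip(A)\le1/r_k$.
\end{lemma}

\begin{proof}
Let $\epsilon_k=2^{-j}$ and $A=\frac1{16}\sum_{j'<j}2^{-j'}b_{j'}$. Then $A=a_i$ for some $i<k$, which gives the bounds on $A$. The identity can fail only at points within $2w_k$ of a non-parallel box of level $k$, or within $2w_i$ of a box of level $i>k$.

The long edges of level $k$ are parallel to integer vectors of norm at most $2/\delta_k$. Two non-parallel ones therefore make an angle whose sine is at least $\delta_k^2/4$. So each non-parallel box affects a portion of $Q$ of length at most $Ch_k/\delta_k^2$. Together they affect a fraction at most $C\delta_k^{-2d-2}h_k/r_k=C\delta_k$ of $Q$.

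For $i>k$, all sides of $Q$ are longer than $r_i$. Hence $Q$ is covered by cubes of side $r_i$ whose total volume is at most $C$ times that of $Q$. In each such cube, level $i$ affects a fraction at most $C\delta_i^{-2d}(h_i/r_i)^{d-1}\le C\delta_i^3$, because $d\ge2$. Summing over $i$ with \eqref{eq:scales} completes the proof.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:jac}}

Suppose that such a map $f$ exists. Constants may now depend on $\Lip(f)$ and $q$. Call $\|f(x)-f(y)\|/\|x-y\|$ the \emph{stretch} of the pair $(x,y)$. Take $k$ large and a pair with $\|x-y\|=r_k$ and $\overline B(x,3r_k)\subset B$. Let $S$ be its stretch, and let $S'$ be the largest stretch of a pair at distance $r_{k+1}$ in $\overline B(x,3r_k)$. We claim that
\begin{equation}\label{eq:gain}
S'\ge S+c\,\epsilon_k .
\end{equation}
Since $\sum r_k<\infty$, we can iterate \eqref{eq:gain} inside $B$, starting at its centre with a large $k$. Since $\sum\epsilon_k=\infty$, this contradicts the Lipschitz continuity of $f$.

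To prove \eqref{eq:gain}, we drop the index $k$. Choose lattice points $z,z'$ within $\sqrt d\,\delta r$ of $x,y$. Let $Q$ be their box, let $\psi=\psi_Q$, and write $\langle\cdot\rangle$ for averages over $Q$. We estimate $\langle\psi\det\nabla f\rangle$ in two ways.

\emph{Lower bound.} Put $\bar q=qe^A$, with $A$ from Lemma~\ref{lem:box}. This function lies between two positive constants on $Q$ and is $C/r$-Lipschitz there. Integration by parts along the long edge gives $\langle\psi\bar q\rangle=O(w/r)=O(\delta)$. Moreover, $\psi\,(e^{\epsilon\psi/16}-1)\ge c\epsilon\psi^2$ and $\langle\psi^2\rangle\ge1/3$. Hence
\begin{equation}\label{eq:low}
\langle\psi\det\nabla f\rangle\ge c\epsilon-C\delta .
\end{equation}

\emph{Mollification.} Rotate the source so that $z'-z$ points along $e_1$, and the target so that $f(y)-f(x)\in\R_+e_1$. Let $g$ be a mollification of $f$ at scale $\delta w$, and let $G=\nabla g$. Then
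\[
\|f-g\|\le C\delta w,\qquad\|G\|\le C,\qquad\|\nabla G\|\le C/(\delta w).
\]
If $f$ is smooth, Piola's identity gives
\[
\det\nabla f-\det G=\dv\int_0^1\adj\big(G+\tau(\nabla f-G)\big)(f-g)\,\mathrm d\tau .
\]
The field on the right is $O(\delta w)$. We have $\|\nabla\psi\|\le1/w$, and the ratio of the surface area of $Q$ to its volume is at most $C/h$. Integration by parts therefore yields
\begin{equation}\label{eq:moll}
\langle\psi\,(\det\nabla f-\det G)\rangle=O(\delta).
\end{equation}
The same estimate holds for Lipschitz $f$, by approximation.

\emph{Near-maximal stretch.} Near $Q$, the stretch of $g$ at distance $r_{k+1}$ is at most $S'$. Taylor's formula and $r_{k+1}\le\delta^2w$ give $\|G\|\le M:=S'+C\delta$ on $Q$. Integrating $\partial_1g_1$ along the long edge gives $\langle G_{11}\rangle\ge S-C\delta$. Thus $\kappa:=M-G_{11}$ is nonnegative on $Q$, and
\[
\langle\kappa\rangle\le S'-S+C\delta .
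\]
The first row and the first column of $G$ have norm at most $M$. Their off-diagonal parts therefore have squared norm at most $M^2-G_{11}^2\le2M\kappa$. Let $G'$ be the matrix obtained by deleting this row and this column. In the expansion of $\det G$, every term outside $G_{11}\det G'$ contains one entry from each of these two parts. Hence
\begin{equation}\label{eq:det}
|\det G-M\det G'|\le C\kappa .
\end{equation}

\emph{Upper bound.} Write $x=(x_1,x')$ and $g=(g_1,g')$. Let $m(x_1)$ be the average of $\det G'$ over the cross-section of $Q$ at $x_1$. By Piola's identity,
\[
\partial_1\det G'=\dv_{x'}\big(\adj(G')\,\partial_1g'\big).
\]
The divergence theorem on the cross-section gives $|m'|\le C/h$, and also $|m|\le C$. Since $\psi=\cos(x_1/w)$, one more integration by parts yields $\langle\psi\det G'\rangle=O(w/h)=O(\delta)$. Together with \eqref{eq:moll} and \eqref{eq:det}, this gives
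\[
\langle\psi\det\nabla f\rangle\le C\langle\kappa\rangle+C\delta\le C(S'-S)+C\delta .
\]
Comparing with \eqref{eq:low}, and recalling that $\delta=\epsilon^2$, we obtain \eqref{eq:gain} for all large $k$. \qed

\end{document}
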